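\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\diver}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vr}{\varrho}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Mean-field limit and strong cross diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The many-particle limit for several species of repelling Brownian particles is studied
without a smallness or weak cross-diffusion condition, in any space dimension and for all
times. The number of interaction partners of a particle diverges more slowly than the
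logarithm of the particle number. The limit is shown to obey the expected cross-diffusion
system at thermodynamically pure states, and Maxwell's rule at all other states. For a
symmetric binary mixture, the limiting equations are identified completely: They form the
gradient flow of the convex envelope of the free energy. Propagation of chaos is proved for
an open set of data in the segregation region, where the formal limit system is ill posed or
gives a wrong prediction.
\end{abstract}

\maketitle

\section{Introduction}

Populations whose members avoid each other are often modeled by the cross-diffusion system
\begin{equation}\label{1.cds}
  \pa_t u_i-\sigma_i\Delta u_i=\diver\bigg(\sum_{j=1}^n a_{ij}u_i\na u_j\bigg),
  \quad u_i(0)=u_i^0,\quad i=1,\ldots,n.
\end{equation}
Chen, Daus, and J\"ungel \cite{CDJ19} obtained it from a stochastic many-particle system when
the initial data are small. They left the case of large data and general coefficients
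$a_{ij}\ge0$ open and noted that the known two-species entropy requires weak cross diffusion,
$a_{11}a_{22}>a_{12}a_{21}$. The opposite case is the one in which the populations actually
separate. Then \eqref{1.cds} is backward parabolic at high densities, while the particle
system remains well posed. In this paper, we determine the many-particle limit in this
regime. In general, it is not given by \eqref{1.cds}, since the free energy has to be replaced
by its convex envelope.

\subsection{Setting of the problem}

We work on the torus $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, and set $Q_T=(0,T)\times\T^d$ for an
arbitrary $T>0$. The $N_i$ individuals of the $i$th species move according to
\begin{equation}\label{1.X}
  dX_i^k=-\sum_{j=1}^n\frac{a_{ij}}{N}\sum_{\ell=1}^{N_j}\na V_\eta(X_i^k-X_j^\ell)dt
  +\sqrt{2\sigma_i}\,dB_i^k,\quad k=1,\ldots,N_i,
\end{equation}
with independent Brownian motions $B_i^k$. Here, $K_\eta(x)=\eta^{-d}K(x/\eta)$ for any kernel
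$K$. The empirical measures are $\mu_i^N=N^{-1}\sum_k\delta_{X_i^k}$. Our assumptions are as
follows.
\begin{itemize}
\item[(A1)] $\sigma_i>0$ and $a_{ij}=\sigma_ib_{ij}$, where the matrix $b$ is symmetric,
$b_{ij}\ge0$, and $b_{ii}>0$.
\item[(A2)] $V=W*W$, where $W\in C_0^\infty(\R^d)$ is a radially symmetric, radially
nonincreasing probability density with support $\overline B_{1/2}$.
\item[(A3)] $0\le u_i^0\in L^2(\T^d)$ and $N_i/N\to\int u_i^0dx>0$. The initial positions are
independent of each other and of the Brownian motions, and $X_i^k(0)$ has a density
proportional to $u_i^0$.
\item[(A4)] The number $\lambda:=N\eta^d$ satisfies $\lambda\to\infty$ and $\lambda/\log N\to0$
as $N\to\infty$.
\end{itemize}
Assumption (A1) makes \eqref{1.X} reversible, but $b$ may be indefinite. Assumption (A4) covers
the classical order of limits of Lebowitz and Penrose \cite{LePe66}, in which $N\to\infty$ at
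fixed $\lambda$ is followed by $\lambda\to\infty$.

For $u\in\R_+^n=[0,\infty)^n$, the free energy density, the activities, and the pressure are
$$
  f(u)=\sum_{i=1}^nu_i\log u_i+\frac12bu\cdot u,\quad z_i(u)=u_ie^{(bu)_i},\quad
  P(u)=\sum_{i=1}^nu_i+\frac12bu\cdot u.
$$
System \eqref{1.cds} then reads as $\pa_tu_i=\sigma_i\diver(u_i\na\log z_i(u))$. Let $\bar f$ be
the convex envelope of $f$. A {\em decomposition} of $u$ is a probability measure $\pi$ on
$\R_+^n$ with barycenter $u$ and $\int fd\pi=\bar f(u)$. The state $u$ is {\em pure} if
$\delta_u$ is its only decomposition. All phases of a decomposition of $u$ have the same
activities $\bar z(u)$ and the same pressure $\bar P(u)$; see Lemma \ref{lem.env}. This is
Maxwell's rule. At pure states, $\bar z=z$ and $\bar P=P$.

For a function $u:Q_T\to\R_+^n$, we say that {\em $\na\bar z(u)$ exists} if
$\beta(\bar z(u))\in L^2(0,T;H^1(\T^d))$ for all $\beta\in C_0^\infty(\R^n)$. The gradient is
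then defined a.e.\ by truncation. We set $\na\log\bar z_i=\na\bar z_i/\bar z_i$ where $u_i>0$
and $\na\log\bar z_i=0$ elsewhere.

\subsection{State of the art}

Moderately interacting particles go back to Oelschl\"ager \cite{Oel85}. The derivation of
\eqref{1.cds} in \cite{CDJ19} assumes small data and $\eta^{-2d-4}\le\eps\log N$. Later works
treat algebraic scalings \cite{LCZ23}, convergence in relative entropy \cite{LYZ26}, species
driven by a common pressure \cite{CaGu26}, and the Shigesada--Kawasaki--Teramoto system
\cite{CDHJ21}. For one species with a convex energy, Kim and Park \cite{KiPa26} reached the
whole range $\lambda\to\infty$. All these results concern stable situations. Global weak
solutions to \eqref{1.cds} under weak cross diffusion were constructed in \cite{GaSe14}.

For a single conserved quantity, the entropy method \cite{GPV88,Var91} leads to diffusion
equations governed by the thermodynamic pressure, even across phase transitions \cite{Rez90};
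also see \cite{BuLe99}. These models are of gradient type. A mixture is not, since the force
between two species is not the divergence of a local stress. The nongradient method of
\cite{VaYa97} needs mixing conditions on the Gibbs measures, which fail when phases coexist.

On the deterministic side, the one-dimensional Cahn--Hilliard equation with well-prepared data
converges to the gradient flow of the convexified energy \cite{BBMN12}. The work closest to
ours is that of Ducasse, Santambrogio, and Yolda\c{s} \cite{DSY23}. They computed $\bar f$ for
two symmetric species without self-diffusion and introduced its Wasserstein gradient flow. They
constructed solutions in the sense of an energy-dissipation inequality and proved, in one space
dimension, the chain rule that turns them into weak solutions. They did not relate this flow to
a microscopic model. To our knowledge, no many-particle limit was known for \eqref{1.X} in the
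segregation regime.

\subsection{Main results}

We consider $\mu^N=(\mu_1^N,\ldots,\mu_n^N)$ as a random element of the space of weakly
continuous measure-valued paths on $[0,T]$, with the uniform topology.

\begin{theorem}[Maxwell's rule]\label{thm.1}
Let (A1)--(A4) hold. Then the laws of $\mu^N$ are tight. Every limit point is the law of a
process $u$ that has the following properties almost surely: $u\in L^2(Q_T)$, $u(0)=u^0$,
$\bar P(u)\in L^1(0,T;W^{1,1}(\T^d))$, $\na\bar z(u)$ exists, and there are fluxes $J_i$ with
$|J_i|^2/u_i\in L^1(Q_T)$ such that
\begin{align}
  \pa_tu_i+\sigma_i\diver J_i&=0 &&\mbox{in the sense of distributions},\label{1.cont}\\
  \textstyle\sum_iJ_i&=-\na\bar P(u) &&\mbox{a.e.\ in }Q_T,\label{1.total}\\
  J_i&=-u_i\na\log\bar z_i(u) &&\mbox{a.e.\ in }\{u\mbox{ is pure}\}.\label{1.pure}
\end{align}
\end{theorem}

If $b$ is positive semidefinite, all states are pure, and we obtain global weak solutions to
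\eqref{1.cds} for large data. In general, $\pa_t\sum_iu_i/\sigma_i$ equals $\Delta\bar P(u)$,
whereas \eqref{1.cds} gives $\Delta P(u)$. Thus, a limit can be a classical solution to
\eqref{1.cds} only if $P(u^0)-\bar P(u^0)$ is constant in space.

The main result identifies all fluxes for the symmetric binary mixture
\begin{equation}\label{1.sym}
  n=2,\quad\sigma_1=\sigma_2=1,\quad a_{11}=a_{22}=a>0,\quad a_{12}=a_{21}=a+\kappa,\quad\kappa>0.
\end{equation}
Let $\rho=u_1+u_2$, and let $\Lambda(u)=(u_1-u_2)/(\log u_1-\log u_2)$ be the logarithmic mean.
The states that are not pure form the segregation region
$$
  \M=\{u:\kappa\Lambda(u)>1\}=\{u:\rho>2/\kappa,\ \min(u_1,u_2)>\theta(\rho)\},
$$
where $\theta(\rho)<\rho/2$ solves $\kappa\Lambda(\theta,\rho-\theta)=1$. We set
$f_*(\rho)=f(\theta,\rho-\theta)$ and $P_*(\rho)=P(\theta,\rho-\theta)$.

\begin{theorem}[Limit system for strong cross diffusion]\label{thm.2}
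Let (A2)--(A4) and \eqref{1.sym} hold. Then every limit point of the laws of $\mu^N$ is
concentrated on global weak solutions to
\begin{equation}\label{1.rel}
  \pa_tu_i=\diver\big(u_i\na\log\bar z_i(u)\big),\quad u_i(0)=u_i^0,\quad i=1,2.
\end{equation}
These solutions have the regularity stated in Theorem \ref{thm.1}, and for all $t\in[0,T]$,
\begin{equation}\label{1.en}
  \int\bar f(u(t))dx+\int_0^t\int\sum_{i=1}^2u_i|\na\log\bar z_i(u)|^2dxdt'=\int\bar f(u^0)dx.
\end{equation}
\end{theorem}

Outside $\M$, the flux in \eqref{1.rel} is that of \eqref{1.cds}. Inside $\M$, it is given by
$u_i\na\log\bar z_i=u_i\na P_*(\rho)/\rho$. Hence, the two species move with a common velocity
and stop diffusing into each other, although $\sigma_i>0$. The theorem also provides global weak
solutions to \eqref{1.rel} in every dimension.

\begin{theorem}[Propagation of chaos in the segregation region]\label{thm.3}
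In addition to the assumptions of Theorem \ref{thm.2}, let $u^0$ be smooth with values in $\M$.
Let $r$ and $w_i$ be the smooth solutions to
$$
  \pa_tr=\Delta P_*(r),\quad\pa_tw_i=\diver(w_i\na f_*'(r)),\quad r(0)=u_1^0+u_2^0,\quad w(0)=u^0.
$$
If $w$ takes values in $\M$ on $[0,T]\times\T^d$, then $\mu^N\to w$ in probability. This
condition holds for all $T$ if $\kappa\min r(0)\cdot\min(\Lambda(u^0)/r(0))>1$.
\end{theorem}

For instance, let $u^0$ be nonconstant with values in $\M$, and let $u_1^0+u_2^0$ be constant.
Then the particles keep the profile $u^0$ for all times. Since $\sqrt{u_1u_2}<\Lambda(u)$ for
$u_1\neq u_2$, we may choose $u^0$ such that $\kappa^2u_1^0u_2^0<1$. In this case, \eqref{1.cds}
is parabolic near $u^0$ and has a local smooth solution, which is not stationary. So
\eqref{1.cds} can give a wrong prediction even where it is well posed.

\begin{remark}\rm
We do not prove uniqueness for \eqref{1.rel} beyond Theorem \ref{thm.3}, so that Theorems
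\ref{thm.1} and \ref{thm.2} give convergence along subsequences. Without \eqref{1.sym}, we do
not identify the individual fluxes at states that are not pure. The case $a=0$ of \cite{DSY23}
is not covered. The upper bound for $\lambda$ enters only in Lemma \ref{lem.upper}.
Heuristically, a new phase nucleates after a time $\eta^2e^{c\lambda}$, so we expect metastable
states to survive if $\lambda\gg\log N$.
\end{remark}

The proofs rest on four ideas. First, the nongradient method is replaced by an exact
integration by parts with the weight $e^{p}$, where $p$ is the potential felt by a particle.
This is related to Widom's insertion formula \cite{Wid63}. Second, since this weight is not
known to be integrable, we show that short segments rarely meet dense clusters. Third,
concentration of the energy is excluded by testing the forces with an optimal transport map, in
the spirit of Serre's compensated integrability \cite{Ser18}. Finally, the fluxes in $\M$ are
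identified by an energy argument as in \cite{SaSe04,DSY23}, for which we prove the chain rule in
every dimension.

Section \ref{sec.ibp} contains the basic identities, and Section \ref{sec.large} the estimates
for large densities. Local equilibrium is established in Section \ref{sec.loc}. The three
theorems are proved in Sections \ref{sec.p1}--\ref{sec.p3}, and two auxiliary lemmas are
collected in the appendix.

\section{Dissipation and integration by parts}\label{sec.ibp}

We label the particles by $\alpha=(i,k)$ and write $\sigma_\alpha=\sigma_i$,
$b_{\alpha\beta}=b_{ij}$, and $X_{\alpha\beta}=X_\alpha-X_\beta$. The index $N$ is often
omitted. Measures on $\T^d$ are viewed as periodic measures on $\R^d$, and sums containing a
decaying kernel run over all periodic copies. We abbreviate
$\EE[\,\cdot\,]=\E\int_{Q_T}(\,\cdot\,)dxdt$. Convergence in measure and uniform integrability
refer to $\mathbb P\otimes dt\,dx$. The constants $c,C>0$ do not depend on $N$, and $o(1)$
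refers to $N\to\infty$ with all other parameters fixed. We fix a smooth nonincreasing function
$\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

We have $\na V(x)=-\omega(x)x$ with a smooth function $\omega\ge0$ supported in $\overline B_1$.
Moreover, $\omega>0$ in $B_1$. Indeed, $d\,\omega(0)=\|\na W\|_{L^2}^2$, and for $x\neq0$ it is
sufficient to write $W$ as a superposition of indicator functions of balls. Like every
nonnegative function with bounded Hessian, $\omega$ satisfies $|\na\omega|^2\le C\omega$. Set
$$
  v_i=W_\eta*\mu_i,\quad p_i=\sum_jb_{ij}V_\eta*\mu_j,\quad
  H=\frac1{2N}\sum_{\alpha,\beta}b_{\alpha\beta}V_\eta(X_{\alpha\beta})=\frac N2\int bv\cdot v\,dx,
$$
and $p_\alpha=p_i(X_\alpha)$ for $\alpha=(i,k)$. The drift in \eqref{1.X} is
$-\sigma_\alpha\na_\alpha H$, where
$$
  \na_\alpha H=\na_\alpha p_\alpha=(\na p_i)(X_\alpha),\quad
  \eta^2D_\alpha^2H=\eta^2(D^2p_i)(X_\alpha)+O(1/\lambda).
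$$
By symmetrization, we obtain for any vectors $\xi_\alpha$ the virial formula
\begin{equation}\label{2.vir}
  -\frac1N\sum_\alpha\na_\alpha H\cdot\xi_\alpha=\frac1{2N\lambda\eta^2}\sum_{\alpha,\beta}
  b_{\alpha\beta}\,\omega(X_{\alpha\beta}/\eta)\,X_{\alpha\beta}\cdot(\xi_\alpha-\xi_\beta).
\end{equation}

For $t>0$, the law of all particles has a smooth positive density $G$, which is symmetric within
each species. We define
$$
  s_\alpha=\na_\alpha(\log G+H),\quad
  \F_N(t)=\frac1N\E(\log G+H)+\sum_i\frac{N_i}N\log\frac{N_i}N.
$$
The Fokker--Planck equation gives $-\F_N'=N^{-1}\sum_\alpha\sigma_\alpha\E|s_\alpha|^2$. By
(A3), $-C\le\F_N(t)\le\F_N(0)\le C$.

Let $\phi(x)=\exp(-(1+|x|^2/R^2)^{1/2})$, where $R\ge1$ is fixed in Lemma \ref{lem.hole}. With
$\mu=\sum_i\mu_i$, the local density and the local dissipation are
$$
  \vr=\phi_\eta*\mu,\quad I(x)=\frac1N\sum_\alpha\phi_\eta(x-X_\alpha)|s_\alpha|^2.
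$$
We repeatedly use the inequalities $\vr(y)\le e^{|x-y|/\eta}\vr(x)$ and $|K_\eta*\mu_i|\le C_K\vr$
for bounded kernels $K$ with compact support. Since $\vr\le C\phi_\eta*|v|$ and $\E\log G\ge0$,
\begin{equation}\label{2.est}
  \sup_{0\le t\le T}\E\int\vr^2dx+\EE[I]\le C.
\end{equation}

For a smooth field $\Xi=(\Xi_\alpha(t,X))_\alpha$, let
$$
  \D\Xi=\frac1N\sum_\alpha\big(\diver_\alpha\Xi_\alpha-\na_\alpha H\cdot\Xi_\alpha
  +s_\alpha\cdot\Xi_\alpha\big)=\frac{\diver(G\,\Xi)}{NG}.
$$
Clearly, $\E\D\Xi=0$ for every $t>0$. The following pathwise version is the forward--backward
martingale decomposition of Lyons and Zheng \cite{LyZh88}.

\begin{lemma}[Pathwise integration by parts]\label{lem.ibp}
It holds that
$$
  \E\sup_{t\le T}\bigg|\int_0^t\D\Xi\,dt'\bigg|^2\le\frac C{N^2}\E\int_0^T\sum_\alpha|\Xi_\alpha|^2dt.
$$
\end{lemma}

\begin{proof}
The time-reversed process is a diffusion with the same diffusion coefficients and the drift
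$\sigma_\alpha(\na_\alpha H+2\na_\alpha\log G)$ \cite{HaPa86}. The Stratonovich integral
$\sum_\alpha\sigma_\alpha^{-1}\int\Xi_\alpha\circ dX_\alpha$ over $[t_0,t]$, $t_0>0$, changes sign
under time reversal. We write it in It\^o form in both time directions and add the results. This
shows that $-2N\int_{t_0}^t\D\Xi\,dt'$ is the sum of increments of a forward and a backward
martingale, both with quadratic variation $2\sum_\alpha\sigma_\alpha^{-1}\int|\Xi_\alpha|^2dt'$. We
conclude by Doob's inequality and $t_0\to0$.
\end{proof}

Let $J_i^N=-N^{-1}\sum_{\alpha=(i,k)}s_\alpha\delta_{X_\alpha}$. It\^o's formula and Lemma
\ref{lem.ibp} with $\Xi_\alpha=\na\varphi(X_\alpha)$ for the $i$th species show that, for
$\varphi\in C^\infty(\T^d)$,
\begin{equation}\label{2.cont}
  \E\sup_{t\le T}\bigg|\int\varphi\,d(\mu_i(t)-\mu_i(0))
  -\sigma_i\int_0^t\int\na\varphi\cdot dJ_i^Ndt'\bigg|^2\le\frac{C_\varphi}N.
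\end{equation}
By \eqref{2.est}, the time integral is bounded in $L^2(\Omega;H^1(0,T))$. Therefore, the laws of
$\mu^N$ are tight.

\section{Estimates for large densities}\label{sec.large}

The first lemma states that a large value of $\vr(x)$ is caused by particles close to $x$, also
after a change of measure. It resembles the doubling property of adjoint solutions to elliptic
equations \cite{FaSt84}.

\begin{lemma}[No holes in dense regions]\label{lem.hole}
There exist $R,R'\ge1$ such that, with $m(x)=\eta^{-d}\mu(B_{R'\eta}(x))$, for all $t>0$,
$x\in\T^d$, and smooth functions $A=A(X)$,
$$
  \E\big[A^2\vr(x)^2\big]\le C\,\E\Big[A^2\big(1+m(x)^2+\eta^2I(x)\big)
  +\eta^2\vr(x)\max_\alpha|\na_\alpha A|^2\Big].
$$
\end{lemma}

\begin{proof}
We take $x=0$ and measure lengths in units of $\eta$, so that every particle has the mass
$1/\lambda$. Let $\langle y\rangle=(1+|y|^2/R^2)^{1/2}$, $\nn=y/(R\langle y\rangle)$, and
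$\xi=-R\phi\,\nn$. Then $|\nn|^2=1-\langle y\rangle^{-2}$ and, uniformly in $R$,
$$
  |\na\xi-\phi\,\nn\otimes\nn|\le C\phi/\langle y\rangle,\quad
  |D^2\xi|+|\na(\phi\,\nn\otimes\nn)|\le C\phi/R.
$$
We use $\E\D\Xi=0$ for $\Xi_\alpha=A^2(\xi-\gamma\phi\,\nn\,(\nn\cdot\na_\alpha H))$, where
$0<\gamma<1$ and $\xi,\phi,\nn$ are evaluated at $X_\alpha$. With
$\tilde s_\alpha=As_\alpha+2\na_\alpha A$, Young's inequality gives
$$
  A\tilde s_\alpha\cdot\big(\xi-\gamma\phi\,\nn\,(\nn\cdot\na_\alpha H)\big)
  +\gamma A^2\phi\,(\nn\cdot\na_\alpha H)^2\ge-C_R\,\phi\,(A^2+|\tilde s_\alpha|^2).
$$
The remaining terms of $(N/\lambda)\D\Xi$ equal $A^2Y$, where
$$
  Y=\frac1\lambda\sum_\alpha\Big(\diver\xi-\na_\alpha H\cdot\xi
  -\gamma\phi\,\nn\cdot D^2_\alpha H\,\nn-\gamma\diver(\phi\,\nn\otimes\nn)\cdot\na_\alpha H\Big).
$$
We insert \eqref{2.vir} and $D^2V(y)=-\omega(y)\,\mathrm{Id}-y\otimes\na\omega(y)$. Writing
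$\omega=\omega(y-y')$ and $\nn=\nn(y)$, we find that
\begin{align*}
  Y&\ge\sum_{i,j}b_{ij}\iint\phi(y)\Big(\frac\omega2(\nn\cdot(y-y'))^2+\gamma\omega
  +\gamma(\nn\cdot(y-y'))(\nn\cdot\na\omega)\Big)d\mu_i(y)d\mu_j(y')\\
  &\quad-C\iint_{|y-y'|\le1}\phi(y)\Big(\frac1R+\frac1{\langle y\rangle}\Big)d\mu(y)d\mu(y')-C\vr(0).
\end{align*}
Since $|\na\omega|^2\le C\omega$, the bracket in the first line is at least
$\gamma\omega-C\gamma^2$. Let $S=\iint_{|y-y'|\le1}\phi(y)d\mu d\mu$. A partition into small cubes
shows that $\sum_ib_{ii}\iint\phi\,\omega\,d\mu_id\mu_i\ge cS$ uniformly in $R$, and that
$\vr(0)^2\le C_RS$. We choose $\gamma$ small, then $R$ large, and then $R'$ large. This yields
$Y\ge cS-Cm(0)^2-C\vr(0)\ge c\vr(0)^2-C(1+m(0)^2)$, and the claim follows.
\end{proof}

Next, we construct a cutoff along segments. Fix a coordinate vector $\ee$, numbers $M>0$ and
$0<h<1/2$, and set $x_r=x+r\ee$ and $\eps=h^{1/3}$. Let $\psi\in C_0^\infty(\R^d)$ satisfy
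$\psi\ge W+1_{B_{R'}}$. There exists $C_1>0$ such that
\begin{equation}\label{3.C1}
  \frac1N\sum_\alpha\psi_\eta(X_\alpha-y)e^{2p_\alpha}\le Ce^{C_1\vr(y)},\quad
  \frac1N\sum_\alpha\psi_\eta(X_\alpha-y)e^{2p_\alpha}|s_\alpha|\le Ce^{C_1\vr(y)}I(y)^{1/2}.
\end{equation}
We define
$$
  g(x)=\chi(\vr(x)-M)^2,\quad k(x)=\frac1\eta\log\big(1+\eps\eta e^{12C_1\vr(x)}\big),\quad
  \Theta_r(x)=\exp\bigg(-\int_0^rk(x_{r'})dr'\bigg).
$$
Thus, $\Theta_r$ is the survival probability along the segment for the killing rate $k$.

A superscript $\alpha$ indicates that a quantity is computed without the particle $\alpha$. This
particle contributes at most $C/\lambda$ to $\vr$, and at most $C\eta/\lambda$ to the integral of
$\vr$ along a segment. Since $0\le\pa k/\pa\vr\le C\min(k,1/\eta)$, we have for $r\le h$,
\begin{equation}\label{3.loo}
\begin{gathered}
  e^{-C/\lambda}k\le k^\alpha\le k,\quad\Theta_r\le\Theta_r^\alpha\le e^{C/\lambda}\Theta_r,\quad
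  g\le g^\alpha\le g^+:=g+C\lambda^{-1}1_{\{\vr\le M+2\}},\\
  |\na_\alpha\vr|+|\na_\alpha\log k|+|\na_\alpha\log\Theta_r|\le C/(\lambda\eta).
\end{gathered}
\end{equation}
Furthermore, for large $N$,
\begin{equation}\label{3.kill}
  e^{4C_1\vr(x_r)}\Theta_r(x)\le2k(x_r)/\eps\quad\mbox{if }\vr(x)\le M+2.
\end{equation}
This is clear if $\eps\eta e^{12C_1\vr(x_r)}\le1$. Otherwise, $k(x_r)\ge1/(2\eta)$ and $r\ge\eta$.
Then $\vr(x_{r'})\ge\vr(x_r)/3$ for $r-\eta\le r'\le r$, which implies that
$\Theta_r\le(\eps\eta e^{4C_1\vr(x_r)})^{-1}$.

\begin{lemma}[Short segments avoid dense clusters]\label{lem.seg}
It holds that $D:=\EE[g(1-\Theta_h)]\le C_Mh^{4/3}+o(1)$, where $C_M$ does not depend on $h$.
\end{lemma}

\begin{proof}
Let $A_r(x)=g(x)k(x_r)\Theta_r(x)$. Then $\int_0^hk(x_r)\Theta_rdr=1-\Theta_h\le1$ and
$D=\int_0^h\EE[A_r]dr$. We apply Lemma \ref{lem.hole} at the point $x_r$ with
$A^2=A_r/(1+\vr(x_r))\le C/\eta$. In view of $m\le C\vr$, \eqref{2.est}, and \eqref{3.loo},
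\begin{equation}\label{3.a}
  \int_0^h\EE[A_r\vr(x_r)]dr\le CD+C\int_0^h\EE[A_rm(x_r)]dr+C\eta+C\lambda^{-2}.
\end{equation}
To bound the integral on the right-hand side, we choose
$$
  \Xi_\alpha=\ee\,e^{p_\alpha}A_r^\alpha\int_0^r\psi_\eta(X_\alpha-x_{r'})dr'.
$$
As $A_r^\alpha$ does not depend on $X_\alpha$ and $\na_\alpha p_\alpha=\na_\alpha H$,
\begin{equation}\label{3.wid}
  \D\Xi=\frac1N\sum_\alpha e^{p_\alpha}A_r^\alpha\bigg(\psi_\eta(X_\alpha-x)-\psi_\eta(X_\alpha-x_r)
  +\int_0^r\psi_\eta(X_\alpha-x_{r'})\,\ee\cdot s_\alpha\,dr'\bigg).
\end{equation}
We integrate $\E\D\Xi=0$ over $t$, $x$, and $r\in(0,h)$. The term containing
$\psi_\eta(X_\alpha-x_r)$ is at least $\frac12A_rm(x_r)$ in modulus, since $p_\alpha\ge0$ and
$A_r^\alpha\ge A_r/2$. The term containing $\psi_\eta(X_\alpha-x)$ contributes at most
$C_MD+o(1)$, since $\int_0^hA_r^\alpha dr\le g^+(1-\Theta_h)$ and $\vr(x)\le M+2$ on the support
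of $g^+$. For the last term, we use $\int_{r'}^hA_r^\alpha dr\le2g^+(\Theta_{r'}-\Theta_h)$,
\eqref{3.C1}, and the Cauchy--Schwarz inequality. The square of its contribution is bounded by
$$
  Ch\int_0^h\EE\big[g^+(\Theta_r-\Theta_h)^2e^{2C_1\vr(x_r)}\big]dr
  \le Ch\Big(\tau h+\frac2{\tau\eps}\Big)(D+o(1))
$$
for any $\tau>0$. Here, we used $e^{2C_1\vr}\le\tau+\tau^{-1}e^{4C_1\vr}$,
$(\Theta_r-\Theta_h)^2\le\min(1-\Theta_h,\Theta_r^2)$, and \eqref{3.kill}. For
$\tau=(\eps h)^{-1/2}$, the bound becomes $Ch^{4/3}(D+o(1))$. Hence, \eqref{3.a} gives
$$
  \int_0^h\EE[A_r\vr(x_r)]dr\le C_M(D+h^{4/3})+o(1).
$$
Finally, $k\le\eps e^{12C_1K}$ where $\vr\le K$. Therefore,
$D\le Te^{12C_1K}h^{4/3}+K^{-1}C_M(D+h^{4/3})+o(1)$, and it remains to take $K=2C_M$.
\end{proof}

\begin{lemma}[No concentration of energy]\label{lem.ui}
The sequence $\vr^2$ is uniformly integrable.
\end{lemma}

\begin{proof}
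Let $\vr_\alpha=\vr(X_\alpha)$. For a random set $E$ of particles, we put
$\mathfrak m(E)=\E\int_0^TN^{-1}\sum_{\alpha\in E}\vr_\alpha\,dt$. It is sufficient to prove that
\begin{equation}\label{3.goal}
  \lim_{K\to\infty}\limsup_{N\to\infty}\mathfrak m\{\alpha:\vr_\alpha>K\}=0.
\end{equation}
Indeed, if $\nu$ is the histogram of $\mu$ on cubes of diameter about $\eta$, then $\nu\le C\vr$,
and \eqref{3.goal} shows that $\nu^2$ is uniformly integrable. This property is inherited by
$\vr^2\le C\phi_\eta*\nu^2$. Note that the total mass of $\mathfrak m$ is bounded by
\eqref{2.est}. Fix $\eps>0$ and let $b_*=\min_ib_{ii}$.

{\em Step 1: Dense particles have neighbors in all directions.} Let $E_1$ consist of the
particles $\alpha=(i,k)$ with $\omega_\eta*\mu_i(X_\alpha)\le\eps\vr_\alpha$. A cube $Q$ of
diameter about $\eta/2$ containing such a particle satisfies
$\mu_i(Q)\le C\eps\eta^d\vr_\alpha$. Hence, $\mathfrak m(E_1)\le C\eps\EE[\vr^2]\le C\eps$.

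Let $E_2$ consist of the particles with $\vr_\alpha>K$ and
$\eta^2\pa_\ee^2p_i(X_\alpha)\le-b_*\eps\vr_\alpha/2$ for some unit vector $\ee$. Since
$\eta^2|D^2p_i|\le C\vr$, every such particle satisfies
$\eta^2\pa_\ee^2p_i(X_\alpha)\le-b_*\eps\vr_\alpha/4$ for some $\ee$ from a finite set that
depends only on $\eps$. For such a direction, let
$$
  A_\alpha=\chi\Big(2-\frac{2\vr_\alpha}K\Big)\,
  \chi\Big(2+\frac{8\eta^2\pa_\ee^2p_i(X_\alpha)}{b_*\eps\vr_\alpha}\Big),
$$
which satisfies $|\na_\alpha A_\alpha|\le C_\eps\eta^{-1}1_{\{\vr_\alpha\ge K/2\}}$. We use
$\E\D\Xi=0$ with $\Xi_\alpha=\ee A_\alpha^2\,\ee\cdot\na_\alpha H$ and complete the square:
$$
  -\E\sum_\alpha A_\alpha^2\,\ee\cdot D_\alpha^2H\,\ee
  \le\E\sum_\alpha\big(\ee\cdot\na_\alpha A_\alpha+\tfrac12A_\alpha\,\ee\cdot s_\alpha\big)^2.
$$
Where $A_\alpha\ne0$, we have $-\eta^2\ee\cdot D^2_\alpha H\,\ee\ge b_*\eps\vr_\alpha/16$ for large
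$N$. By Markov's inequality, $\mathfrak m(E_2)\le C_\eps(K^{-1}+\eta^2)$.

Let $E_3=\{\vr_\alpha>K\}\setminus(E_1\cup E_2)$ and $\alpha\in E_3$. The formula for $D^2V$ shows
that
$$
  \frac1\lambda\sum_\beta b_{\alpha\beta}\,|\ee\cdot X_{\alpha\beta}/\eta|\,
  |\na\omega(X_{\alpha\beta}/\eta)|\ge\frac{b_*\eps}2\vr_\alpha
$$
for every unit vector $\ee$. Since $\na\omega=0$ outside $B_1$, there exist $r_\eps<1$ and
$c_\eps>0$ such that
\begin{equation}\label{3.ell}
  \frac1\lambda\sum_{\beta:\,|X_{\alpha\beta}|\le r_\eps\eta}b_{\alpha\beta}\,
  |y\cdot X_{\alpha\beta}|\ge c_\eps\eta\vr_\alpha|y|\quad\mbox{for all }y\in\R^d.
\end{equation}

{\em Step 2: A transport estimate.} Let $N'=\sum_iN_i$, and let $\Psi(X)$ be $N'/2$ times the
squared Wasserstein distance between the normalized measure $\mu$ and the Lebesgue measure on
$\T^d$. Thus, $\Psi$ is the minimum of $\frac{N'}2\sum_\alpha\int_{C_\alpha}|y-X_\alpha|^2dy$ over
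all families of sets $C_\alpha\subset\R^d$ of volume $1/N'$ whose periodic copies tile $\R^d$. It
is a minimum of functions with Hessian $\mathrm{Id}$. Consequently, $\Delta\Psi\le dN'$ in the
sense of distributions, and $\na_\alpha\Psi=X_\alpha-\bar y_\alpha$ a.e., where $\bar y_\alpha$ is
the barycenter of the optimal cell. This vector is bounded.

By Kantorovich duality, there are periodic weights $\gamma_\beta$ such that
$$
  \Gamma_\beta(y):=\tfrac12|y-X_\beta|^2-\gamma_\beta
  -\min_{\beta'}\big(\tfrac12|y-X_{\beta'}|^2-\gamma_{\beta'}\big)\ge0
$$
vanishes on $C_\beta$. For $y\in C_\alpha$ and any $y'$ and $\beta$,
\begin{equation}\label{3.G}
  X_{\alpha\beta}\cdot(y-y')=\Gamma_\beta(y)-\Gamma_\beta(y')+\Gamma_\alpha(y').
\end{equation}
For $y\in C_\alpha$, we define
$S(y)=(\lambda\eta^2)^{-1}\sum_\beta b_{\alpha\beta}\,\omega(X_{\alpha\beta}/\eta)\Gamma_\beta(y)$.
The bound for $\Delta\Psi$ gives $\E\sum_\alpha\na_\alpha\Psi\cdot(s_\alpha-\na_\alpha H)\ge-dN'$.
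We insert \eqref{2.vir} with $\xi_\alpha=\bar y_\alpha-X_\alpha$ and average \eqref{3.G} over
$y\in C_\alpha$ and $y'\in C_\beta$. Together with \eqref{2.est}, this yields $\EE[S]\le C$.

{\em Step 3: Conclusion.} Let $M>0$. We partition $\T^d$ into equal cubes of diameter between
$\delta\eta/2$ and $\delta\eta$, where $\delta\le(1-r_\eps)/2$. Let $\alpha,\alpha'\in E_3$ belong to
the same species and the same cube, and let $y\in C_\alpha$ and $y'\in C_{\alpha'}$ satisfy
$S(y)\le M\vr_\alpha$ and $S(y')\le M\vr_{\alpha'}$. Identity \eqref{3.G} with $\beta=\alpha'$ shows
that $\Gamma_\alpha(y')\le\delta\eta|y-y'|$, and therefore
$$
  |X_{\alpha\beta}\cdot(y-y')|\le\Gamma_\beta(y)+\Gamma_\beta(y')+\delta\eta|y-y'|.
$$
We sum over $\beta$ as in \eqref{3.ell}. Since $\omega$ is bounded from below on
$B_{(1+r_\eps)/2}$, it follows that $c_\eps|y-y'|\le C_\eps M\eta+C\delta|y-y'|$. For small
$\delta=\delta(\eps)$, we obtain $|y-y'|\le C_\eps M\eta$.

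Hence, the points $y\in C_\alpha$ with $\alpha\in E_3$ and $S(y)\le M\vr_\alpha$ occupy a volume of at
most $C_{\eps,M}\eta^d$ per cube. Now,
$\mathfrak m(E_3)\le C\E\int_0^T\sum_{\alpha\in E_3}\int_{C_\alpha}\vr_\alpha\,dydt$. The points just
considered contribute at most $C_{\eps,M}\EE[\vr1_{\{\vr>K/3\}}]\le C_{\eps,M}/K$, and the other
points at most $C\EE[S]/M$. We let $N\to\infty$, $K\to\infty$, $M\to\infty$, and $\eps\to0$, in
this order, and arrive at \eqref{3.goal}.
\end{proof}

\section{Local equilibrium}\label{sec.loc}

The next lemma is a one-block estimate \cite{GPV88} on the level of the free energy. We use the
following standard facts; see \cite[Chap.~5]{Led01}. The relative entropy with respect to a
product measure is bounded by the sum of the expected conditional entropies of the factors. The
uniform measure on a cube of side $\ell$ satisfies a logarithmic Sobolev inequality with constant
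$C\ell^2$ in every dimension. A perturbation of this measure by $e^{-U}$ multiplies the constant
by at most $e^{\operatorname{osc}U}$.

\begin{lemma}[Upper bound for the free energy]\label{lem.upper}
It holds that $\int_0^T\F_Ndt\le\EE[\bar f(v)]+o(1)$.
\end{lemma}

\begin{proof}
Let $L,K$ be large. We partition $\T^d$ into cubes $Q$ of side $\ell\in[L\eta,2L\eta]$ and set
$\nu_i=\mu_i(Q)/\ell^d$ on $Q$. A cube is good if $|\nu|\le K$ on this cube and on its neighbors.
The union $\mathcal B$ of the bad cubes has a volume of at most $C/K$.

We condition on the list $\mathbf Q$ of the cubes occupied by the individual particles. By
symmetry, the probability of a list is at most $\prod_i(\prod_QN_{i,Q}!)/N_i!$, where
$N_{i,Q}=N\mu_i(Q)$. The number of cubes is $o(N)$, so that Stirling's formula gives
\begin{equation}\label{4.a}
  \F_N\le\E\int\sum_i\nu_i\log\nu_i\,dx+\frac1N\E\big(\mathrm{Ent}_{\mathbf Q}+H\big)+o(1).
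\end{equation}
Here, $\mathrm{Ent}_{\mathbf Q}$ is the entropy of the conditional law relative to the uniform
product measure. We bound it by a sum of conditional entropies. The particles in a good cube form
one factor, and each particle in $\mathcal B$ forms a factor of its own. For a good cube, let $U_Q$
be the sum of those terms of $H$ that involve a particle in $Q$. All terms of $H$ are nonnegative,
so $H\le\sum_{Q\text{ good}}U_Q+CN\int_{\mathcal B}\vr^2dx$.

{\em Good cubes.} Given $\mathbf Q$ and the particles outside $Q$, the conditional entropy plus the
conditional mean of $U_Q$ equals
$$
  \mathrm{Ent}\big(\,\cdot\,|\,e^{-U_Q}/Z_Q\big)-\log Z_Q,
$$
where $Z_Q$ is the uniform average of $e^{-U_Q}$. Since $0\le U_Q\le C_{K,L}\lambda$, the first term
is bounded by $C\ell^2e^{C_{K,L}\lambda}$ times the conditional mean of
$\sum_{X_\alpha\in Q}|s_\alpha|^2$. By (A4), $\eta^2e^{C_{K,L}\lambda}\to0$. Thus, these terms
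contribute $o(1)$ to the time integral of \eqref{4.a}.

For the second term, we take a decomposition $\sum_j\vartheta_j\delta_{v^j}$ of $\nu$ with at most
$n+2$ atoms; then $|v^j|\le C|\nu|$ by Lemma \ref{lem.env}. We remove a boundary layer of width
$\eta$ from $Q$ and cut the remaining cube, of relative volume $\tau\ge1-C/L$, into slabs with the
volume fractions $\vartheta_j$. Let $w=v^j/\tau$ on the $j$th slab and $w=0$ elsewhere. As a trial
state in the variational principle for $Z_Q$, we take independent particles with densities
proportional to $w_i$. They do not interact with the outside, and $V_\eta*w=w$ except on a fraction
$C/L$ of the cube. Hence,
$$
  -\log Z_Q\le N\ell^d\bigg(\bar f(\nu)-\sum_i\nu_i\log\nu_i
  +C\Big(\frac1L+\frac1\lambda\Big)(1+|\nu|^2)\bigg),
$$
where $C$ does not depend on $K$.

{\em Bad cubes.} By the Sobolev and Jensen inequalities, a probability density on the unit cube has
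an entropy of at most $C$ times the $L^1$ norm of its gradient. Therefore, a particle in $\mathcal B$
contributes at most the conditional mean of
$C\ell|\na_\alpha\log G|\le CL(\eta|s_\alpha|+\vr(X_\alpha))$. Moreover,
$\sum_i\nu_i\log\nu_i\le\bar f(\nu)$, since the left-hand side is convex.

Summarizing,
$$
  \int_0^T\F_Ndt\le\EE[\bar f(\nu)]+C/L+CL\,\EE[1_{\mathcal B}\vr^2]+o(1).
$$
By Lemma \ref{lem.ui}, the third term vanishes as $K\to\infty$, uniformly in $N$. The cube averages
$\bar v$ of $v$ satisfy $\EE|\bar v-\nu|^2\le C/L$, and $|\bar v|^2+|\nu|^2$ is uniformly integrable,
also with respect to $L$. As $\bar f$ is continuous with quadratic growth,
$\EE|\bar f(\nu)-\bar f(\bar v)|\to0$ as $L\to\infty$, uniformly in $N$. Jensen's inequality
$\EE\bar f(\bar v)\le\EE\bar f(v)$ finishes the proof.
\end{proof}

\begin{lemma}[Local equilibrium]\label{lem.loc}
As $N\to\infty$,
\begin{equation}\label{4.f}
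  \EE[f(v)-\bar f(v)]\to0,\quad\int_0^T\bigg|\F_N-\E\int f(v)dx\bigg|dt\to0,
\end{equation}
and for every $K\in C_0^\infty(\R^d)$,
\begin{equation}\label{4.K}
  \EE\Big[\sup_{|y-x|\le\eta}\Big|K_\eta*\mu_i(y)-v_i(x)\int K\Big|\Big]\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ now be the histogram of $(\mu_1,\ldots,\mu_n)$ on cubes of side $\delta\eta$, where
$\delta\to0$ and $\lambda\delta^d\to\infty$. There are $e^{o(N)}$ possible histograms. The
configurations with histogram $\nu$ have a volume of at most
$\exp(-N\sum_i(\int\nu_i\log\nu_i\,dx-\frac{N_i}N\log\frac{N_i}N))$. Thus, the entropy inequality
gives
$$
  \F_N\ge\E\int\Big(\sum_i\nu_i\log\nu_i+\frac12bv\cdot v\Big)dx-o(1),
$$
uniformly in $t$. The function $\tilde v=W_\eta*\nu$ satisfies $|\tilde v-v|\le C\delta\vr$, and by
Pinsker's inequality,
$$
  \int(\nu_i\log\nu_i-\tilde v_i\log\tilde v_i)dx
  \ge c\bigg(\iint W(y)|\nu_i(x+\eta y)-\tilde v_i(x)|dydx\bigg)^2.
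$$
In view of \eqref{2.est}, we may replace $\tilde v$ by $v$ at a cost $o(1)$. Since $f\ge\bar f$, a
comparison with Lemma \ref{lem.upper} proves \eqref{4.f} and shows that $\int W(y)q_N(y)dy\to0$,
where $q_N(y)=\EE|\nu(x+\eta y)-v(x)|$.

The functions $q_N$ are uniformly Lipschitz continuous, because $\eta|\na v|\le C\vr$. So
$q_N\to0$ in $B_{1/2}$. Since $q_N(y+y')\le q_N(y)+q_N(y')+q_N(0)$, the convergence holds locally
uniformly in $\R^d$. The left-hand side of \eqref{4.K} is bounded by
$C\delta+C\int_{B_r}q_Ndy$ for some $r=r(K)$, which proves the claim.
\end{proof}

Approximating $\phi$ by compactly supported kernels, we also find that
\begin{equation}\label{4.rho}
  \EE\Big|\vr-\sum_iv_i\int\phi\Big|\to0.
\end{equation}

\section{Proof of Theorem \ref{thm.1}}\label{sec.p1}

We introduce the fluxes
$$
  j_i^N=W_\eta*J_i^N,\quad F_i^{N,K}=e^{\min((bv)_i,K)}j_i^N,\quad K\ge0.
$$
Since $|j_i^N|^2\le Cv_iI$, they are bounded in $L^{4/3}(\Omega\times Q_T)$ for fixed $K$. The next
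lemma is an integrated form of the relation $\na z_i=-e^{(bu)_i}J_i$.

\begin{lemma}[Increments of the activities]\label{lem.inc}
Let $\zeta\in C_0^\infty(\R^n\times\R^n)$, $\varphi\in C^\infty(\overline Q_T)$, and $x_r=x+r\ee$ for a
coordinate vector $\ee$. Then, for $0<h<1/2$ and $K\ge0$,
\begin{multline*}
  \limsup_{N\to\infty}\E\bigg|\int_{Q_T}\varphi\,\zeta(v(x),v(x_h))\bigg(z_i(v(x_h))-z_i(v(x))
  +\int_0^h\ee\cdot F_i^{N,K}(x_r)dr\bigg)dxdt\bigg|\\
  \le C\big(e^{-K}h+e^Kh^{4/3}\big),
\end{multline*}
where $C$ is independent of $h$ and $K$.
\end{lemma}

\begin{proof}
By \eqref{4.rho}, we can choose $M$ so large that $g(x)g(x_h)=1$ wherever
$\zeta(v(x),v(x_h))\neq0$, up to a set whose measure tends to zero. Let
$$
  A(x)=\varphi\,\zeta(v(x),v(x_h))g(x)g(x_h)\Theta_h(x),\quad
  \Xi_\alpha=\ee\,e^{p_\alpha}\int A^\alpha(x)\int_0^hW_\eta(X_\alpha-x_r)drdx
$$
for the $i$th species, and $\Xi_\alpha=0$ for the others. By \eqref{3.kill},
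\begin{equation}\label{5.a}
  \int_0^h\Theta_h(x)^2e^{4C_1\vr(x_r)}dr\le\frac2\eps(1-\Theta_h(x))\quad\mbox{if }\vr(x)\le M+2.
\end{equation}
This inequality and \eqref{3.C1} imply that $N^{-1}\sum_\alpha|\Xi_\alpha|^2\le C/\eps$. Lemma
\ref{lem.ibp} then shows that $\E|\int_0^T\D\Xi\,dt|\to0$.

We compute $\D\Xi$ as in \eqref{3.wid}. By \eqref{3.loo}, $|A^\alpha-A|\le C\Theta_h/\lambda$, and
both functions vanish unless $\vr(x),\vr(x_h)\le M+2$. Thus, by \eqref{3.C1} and \eqref{5.a}, we may
replace $A^\alpha$ by $A$ with an error $o(1)$. It follows that
$$
  \E\bigg|\int_{Q_T}A(x)\bigg(Z(x_h)-Z(x)+\int_0^h\ee\cdot\tilde F^\infty(x_r)dr\bigg)dxdt\bigg|\to0,
$$
where, summing over the $i$th species,
$$
  Z(y)=\frac1N\sum_\alpha W_\eta(X_\alpha-y)e^{p_\alpha},\quad
  \tilde F^K(y)=-\frac1N\sum_\alpha W_\eta(X_\alpha-y)e^{\min(p_\alpha,K)}s_\alpha.
$$

We simplify this expression in three steps. First,
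$|\tilde F^\infty-\tilde F^K|\le Ce^{-K}e^{C_1\vr}I^{1/2}$. By \eqref{5.a} and Lemma \ref{lem.seg},
replacing $\tilde F^\infty$ by $\tilde F^K$ costs at most
$Ce^{-K}(hD/\eps)^{1/2}\le Ce^{-K}h+o(1)$.

Second, $Z(x)$ and $Z(x_h)$ are bounded where $A\neq0$, and the $L^{4/3}$ norm of $\tilde F^K$ is at
most $Ce^K$. Hence, removing the factor $\Theta_h$ from $A$ costs at most
$CD+Ce^KhD^{1/4}\le Ce^Kh^{4/3}+o(1)$.

Third, \eqref{4.K} shows that $\sup_{|y-x|\le\eta}|p_i(y)-(bv)_i(x)|\to0$ in measure. Therefore,
$Z-z_i(v)\to0$ in measure and $\EE|\tilde F^K-F_i^{N,K}|\to0$. After these replacements, the factor
$g(x)g(x_h)$ can be removed with an error $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Tightness was shown in Section \ref{sec.ibp}. Along a convergent subsequence, Skorokhod's theorem
allows us to assume that $\mu^N\to u$ almost surely. By the symmetry of $G$, the fields $v^N$,
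$j_i^N$, and $F_i^{N,K}$ are functions of $t$ and $\mu^N(t)$, so they are defined on the new
probability space. For a further subsequence,
$$
  v^N\rightharpoonup u\mbox{ in }L^2(\Omega\times Q_T),\quad
  j_i^N\rightharpoonup J_i,\ \ F_i^{N,K}\rightharpoonup F_i^K\mbox{ in }L^{4/3}(\Omega\times Q_T)
$$
for all $K\in\mathbb N$, and $v^N$ generates a Young measure $\pi$ on $\Omega\times Q_T$. Estimate
\eqref{2.cont} gives \eqref{1.cont} and $u(0)=u^0$.

{\em Step 1: $\pi$ is a decomposition of $u$.} We apply Lemma \ref{lem.inc} with $K=0$, $\varphi=1$, and
$\zeta(v,v')=\zeta_0(v,v')(z_i(v')-z_i(v))$ for a cutoff $\zeta_0\ge0$. This gives
$$
  \limsup_{N\to\infty}\EE\big[\zeta_0\,|z_i(v^N(x_h))-z_i(v^N(x))|^2\big]\le Ch.
$$
Since $v^N$ is bounded in $L^2$, it follows for $\beta\in C_0^\infty(\R^n)$ that
$$
  \lim_{y\to0}\limsup_{N\to\infty}\EE\big|\beta(z(v^N(x+y)))-\beta(z(v^N(x)))\big|^2=0.
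$$
Thus, $\beta(z(v^N))$ is asymptotically close in $L^2$ to its mollifications in $x$. These are
uniformly Lipschitz continuous in $x$, and $v^N(t)\to u(t)$ weakly for all $t$, almost surely.
Hence, $\beta(z(v^N))(v^N-u)\rightharpoonup0$, which means that
$$
  \int\beta(z(v))(v-u)\,d\pi(v)=0\quad\mbox{a.e.\ in }\Omega\times Q_T.
$$
So the conditional laws of $\pi$ given $z(v)$ have the barycenter $u$. By \eqref{4.f}, they are
concentrated on $\{f=\bar f\}$. Lemma \ref{lem.env} shows that they are decompositions of $u$, and
then so is $\pi$. Together with Lemma \ref{lem.ui}, this implies that
$$
  z(v^N)\to\bar z(u)\mbox{ in measure},\quad P(v^N)\to\bar P(u)\mbox{ in }L^1,\quad
  f(v^N)\rightharpoonup\bar f(u)\mbox{ in }L^1,
$$
and that $v^N\to u$ in measure on the set where $u$ is pure.

The functions $\F_N$ are monotone, so \eqref{4.f} shows that $\F_N(t)\to\E\int\bar f(u(t))dx$ for
a.e.\ $t$. By the Cauchy--Schwarz inequality, $\E\int\sum_i\sigma_i|j_i^N|^2/v_i^Ndx\le-\F_N'$.
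Weak lower semicontinuity yields $|J_i|^2/u_i\in L^1(\Omega\times Q_T)$ and, for a.e.\ $t_1<t_2$,
\begin{equation}\label{5.en}
  \E\int_{t_1}^{t_2}\int\sum_i\sigma_i\frac{|J_i|^2}{u_i}dxdt
  \le\E\int\big(\bar f(u(t_1))-\bar f(u(t_2))\big)dx.
\end{equation}

{\em Step 2: The total flux.} Let $\Xi_\alpha=\xi(t,X_\alpha)$ with a smooth field $\xi$, and let
$K(x)=\omega(x)x\otimes x$. Then $\int K=\mathrm{Id}$. By \eqref{2.vir} and a Taylor expansion,
$$
  \D\Xi=\int\diver\xi\,d\mu+\frac12\sum_{i,j}b_{ij}\int\na\xi:(K_\eta*\mu_j)d\mu_i
  -\sum_i\int\xi\cdot dJ_i^N+O\Big(\eta\int\vr^2dx\Big).
$$
By \eqref{4.K} and Lemma \ref{lem.ui}, the first two terms differ from $\int P(v^N)\diver\xi\,dx$ by
$o(1)$ in $L^1(\Omega\times(0,T))$. Lemma \ref{lem.ibp} then shows that, almost surely,
$\int_{Q_T}(\bar P(u)\diver\xi-\sum_iJ_i\cdot\xi)dxdt=0$. This is \eqref{1.total}.

{\em Step 3: The individual fluxes.} On the set $\{|u|\le M\}$, the measure $\pi$ is supported in
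$\{|v|\le CM\}$. On this set, $F_i^K$ therefore does not depend on $K$ for large $K$, and we denote it
by $F_i$. It belongs to $L^2(\{|u|\le M\})$, since $j_i^N1_{\{|v^N|\le CM+1\}}$ is bounded in $L^2$.
Where $u$ is pure, we have $F_i=e^{(bu)_i}J_i$.

Let $\beta\in C_0^\infty(\R^n)$, and let $\beta_0\in C_0^\infty(\R^n)$ be equal to one on a large ball.
We apply Lemma \ref{lem.inc} to
$$
  \zeta_i(v,v')=\beta_0(z)\beta_0(z')\int_0^1\pa_i\beta(z+\tau(z'-z))d\tau,\quad z=z(v),\ z'=z(v'),
$$
sum over $i$, and let $N\to\infty$. The sum $\sum_i\zeta_i(z_i'-z_i)$ equals $\beta(z')-\beta(z)$,
unless one of the points $z,z'$ lies in the support of $\beta$ and the other one outside the large
ball. In the limit, this exceptional case forces $|\bar P(u(x_h))-\bar P(u(x))|\ge1$. By Step 2, the
difference quotients of $\bar P(u)$ converge in $L^1(\Omega\times Q_T)$, so the exceptional set has
measure $o(h)$. We divide by $h$ and let $h\to0$:
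$$
  \E\bigg|\int_{Q_T}\Big(-\beta(\bar z(u))\,\pa_\ee\varphi
  +\varphi\sum_i\pa_i\beta(\bar z(u))\,\ee\cdot F_i^K\Big)dxdt\bigg|\le Ce^{-K}.
$$
The limit $K\to\infty$ gives $\na\beta(\bar z(u))=-\sum_i\pa_i\beta(\bar z(u))F_i\in L^2$. Using
countably many $\beta$ and $\varphi$, we infer that almost surely $\na\bar z(u)$ exists and
$\na\bar z_i(u)=-F_i$. At pure states, this is \eqref{1.pure}.
\end{proof}

\section{Proof of Theorem \ref{thm.2}}\label{sec.p2}

We assume \eqref{1.sym}, so that $f(u)=\sum_iu_i\log u_i+\frac a2\rho^2+\kappa u_1u_2$. For $a=0$,
the formula for $\bar f$ in the following lemma is \cite[Prop.~2.1]{DSY23}.

\begin{lemma}[Phase diagram]\label{lem.phase}
States outside $\M$ are pure. On $\M$, it holds that $\bar f=f_*(\rho)$,
$1+\log\bar z_i=f_*'(\rho)$, and $\bar P=P_*(\rho)$. The function $f_*$ is smooth on
$(2/\kappa,\infty)$ with $f_*''\ge a$ and $P_*'=\rho f_*''$, and $f_*''$ is bounded for large $\rho$.
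The function $\theta$ is decreasing, and $\theta(\rho)/(\rho e^{-\kappa\rho})\to1$ as
$\rho\to\infty$.
\end{lemma}

\begin{proof}
The logarithmic mean is symmetric, concave, and increasing. Thus, $\M$ is convex and $\theta$ is
decreasing. The asymptotics follow from $\theta=(\rho-\theta)e^{-\kappa(\rho-2\theta)}$. Since
$\pa_1f-\pa_2f=(u_1-u_2)(1/\Lambda-\kappa)$, the minimum of $f$ on the line $u_1+u_2=\rho>2/\kappa$ is
attained on $\pa\M$ and equals $f_*(\rho)$. Moreover,
\begin{equation}\label{6.hess}
  \xi\cdot D^2f(u)\xi\ge(1-\kappa\sqrt{u_1u_2})\sum_i\xi_i^2/u_i+a(\xi_1+\xi_2)^2.
\end{equation}
Outside $\M$, we have $\kappa\sqrt{u_1u_2}<1$, except at the critical point
$u_c=(1/\kappa,1/\kappa)$. Hence, $\theta$ is smooth, and $f_*''$ is the minimum of
$\xi\cdot D^2f(\theta,\rho-\theta)\xi$ over $\xi_1+\xi_2=1$. This gives
$a\le f_*''\le a+1/(\rho-\theta)$.

The function that equals $f_*(\rho)$ on $\M$ and $f$ elsewhere is $C^1$ in the open quadrant and
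piecewise convex, hence convex. It lies between $\bar f$ and $f$, so it equals $\bar f$. It is
strictly convex on segments outside the convex set $\M$, and therefore the states outside $\M$ are
pure. The remaining formulas follow from Lemma \ref{lem.env}.
\end{proof}

Let $(u,J)$ be a realization of the limit in Theorem \ref{thm.1}, and set
$\mathcal S^2=\sum_iu_i|\na\log\bar z_i(u)|^2$. On $\{u\in\M\}$, Lemma \ref{lem.phase} and the locality
of weak derivatives show that $\na\log\bar z_1=\na\log\bar z_2=\na\bar P/\rho$. This is the point at
which the symmetry of the mixture is used. Combining it with \eqref{1.total} and \eqref{1.pure}, we
obtain a.e.\ in $Q_T$,
\begin{equation}\label{6.S}
  \sum_iJ_i\cdot\na\log\bar z_i=-\mathcal S^2,\quad
  \sum_i\frac{|J_i+u_i\na\log\bar z_i|^2}{u_i}=\sum_i\frac{|J_i|^2}{u_i}-\mathcal S^2.
\end{equation}
In particular, $\mathcal S\in L^2(Q_T)$.

\begin{lemma}[Chain rule]\label{lem.chain}
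For all $0\le t_1<t_2\le T$,
$$
  \int\big(\bar f(u(t_2))-\bar f(u(t_1))\big)dx=\int_{t_1}^{t_2}\int\sum_iJ_i\cdot\na\log\bar z_i(u)\,dxdt.
$$
\end{lemma}

\begin{proof}
It is sufficient to consider times with $u(t_1),u(t_2)\in L^2(\T^d)$. Indeed, the identity then bounds
$\|u(t)\|_{L^2}$ for a.e.\ $t$, and by weak continuity for all $t$.

{\em Step 1: Compactly supported convex functions.} Let $\Phi\in C^1(\R_+^2)$ be convex and vanish for
$\rho\ge K$, and suppose that $\Phi'(u)\in L^2(0,T;H^1)$, where $\Phi'=(\pa_1\Phi,\pa_2\Phi)$. We claim
that
\begin{equation}\label{6.Phi}
  \int\big(\Phi(u(t_2))-\Phi(u(t_1))\big)dx=\int_{t_1}^{t_2}\int\sum_iJ_i\cdot\na[\pa_i\Phi(u)]dxdt.
\end{equation}
By time reversal, we only need to prove ``$\le$''. We use the time regularization of Landes
\cite{Lan81} together with the convexity argument of Alt and Luckhaus \cite{AlLu83}. Let
$$
  [w]_\tau(t)=\frac1\tau\int_{t_1}^te^{-(t-t')/\tau}w(t')dt',\quad
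  u^\tau(t)=e^{-(t-t_1)/\tau}u(t_1)+[u]_\tau(t).
$$
Then $\pa_tu_i^\tau=(u_i-u_i^\tau)/\tau=-\diver[J_i]_\tau$. The function $q=(1+\bar P(u))^{1/2}$ is
comparable to $1+\rho$, and it belongs to $L^2(0,T;H^1)$ by \eqref{1.total}. Let
$\chi_\tau=\chi([q]_\tau-K')$, where $K'$ is so large that $\chi_\tau=1$ on $\{u_1^\tau+u_2^\tau\le K\}$
and $q\le K'$ on $\{\rho\le K\}$. Since $\Phi'$ is monotone,
$$
  \pa_t\Phi(u^\tau)=\chi_\tau\Phi'(u^\tau)\cdot\pa_tu^\tau\le\chi_\tau\Phi'(u)\cdot\pa_tu^\tau.
$$
As $|[J]_\tau|^2\le C[q]_\tau[|J|^2/\rho]_\tau$, Lemma \ref{lem.green} allows us to integrate by parts:
$$
  \int\big(\Phi(u^\tau(t_2))-\Phi(u(t_1))\big)dx
  \le\int_{t_1}^{t_2}\int\sum_i[J_i]_\tau\cdot\na\big(\chi_\tau\pa_i\Phi(u)\big)dxdt.
$$
For $\tau\to0$, we have $\chi_\tau\Phi'(u)\to\Phi'(u)$ in $L^2(t_1,t_2;H^1)$ and $[J]_\tau\to J$ in
measure. Furthermore, $|[J]_\tau|^2$ is uniformly integrable on $\{[q]_\tau\le K'+1\}$. Thus, the
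right-hand side converges. On the left-hand side, we use $u^\tau(t_2)\rightharpoonup u(t_2)$ and lower
semicontinuity. This proves \eqref{6.Phi}. By mass conservation, \eqref{6.Phi} remains valid if an affine
function is added to $\Phi$.

{\em Step 2: Approximation of $\bar f$.} Let $K$ be large and $\delta=\theta(K+1)$. We define $f_\delta$ by
replacing $u_i\log u_i$ in $f$, for $u_i<\delta$, with its second-order Taylor polynomial at $\delta$. Then
$D^2f_\delta(u)=D^2f(\hat u)$, where $\hat u_i=\max(u_i,\delta)$. With $\chi=\chi(\rho-K)$, we set for
$\rho\le K+1$,
$$
  \Phi_K=f_*(\rho)\mbox{ on }\M,\quad\Phi_K=\chi f_\delta+(1-\chi)f_*(\rho)\mbox{ outside }\M.
$$
For $\rho\ge K+1$, let $\Phi_K$ be the tangent of $f_*$ at $K+1$. Then $\Phi_K\in C^1(\R_+^2)$. For
$\rho\le K+1$, it differs from $\bar f$ only on
$$
  \mathcal R=\{u\notin\M:\ \rho\le K+1,\mbox{ and }\rho\ge K\mbox{ or }\min(u_1,u_2)\le\delta\}.
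$$
On $\mathcal R$, we have $\min(u_1,u_2)\le C\delta$ and $\kappa^2\hat u_1\hat u_2\le CK\delta\le1/4$.

We show that $\Phi_K$ is convex. By \eqref{6.hess}, only the part of $\mathcal R$ with $\rho\ge K$ needs to
be checked, and we may assume that $u_2\le\theta(\rho)$. Consider $E=f_\delta-f_*(\rho)$ in the variables
$(\rho,u_2)$. It vanishes together with its gradient at $u_2=\theta(\rho)$, and it satisfies
$|\pa_{u_2}^2E|\le C/\delta$ and $|\pa_\rho\pa_{u_2}E|\le C$. Consequently,
\begin{equation}\label{6.E}
  |\pa_{u_2}E|\le C,\quad|E|+|\pa_\rho E|\le C\delta.
\end{equation}
With $\xi_\rho=\xi_1+\xi_2$ and $|\chi'|\le C\sqrt\chi$, we find for large $K$ that
$$
  \xi\cdot D^2\Phi_K\xi\ge c\chi\xi_2^2/\delta+a\xi_\rho^2-C\sqrt\chi\,|\xi_2\xi_\rho|-C\delta\xi_\rho^2\ge0.
$$

Next, $\Phi_K'(u)$ is a Lipschitz function of $\bar z(u)$ that is constant for large $|\bar z|$. Indeed,
$\Phi_K'$ is constant on the level sets of $\bar z$, which are points or the sections of $\overline\M$ at
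fixed $\rho$. The map $z$ is a homeomorphism from $\{u\notin\M:u_1\ge u_2\}$ onto the convex set
$\{z_1\ge z_2\ge0\}$, and likewise for $u_1\le u_2$. Its Jacobian is invertible there, except at $u_c$. Near
$u_c$, we have $\pa_i\Phi_K=1+\log\bar z_i$. Thus, $\Phi_K'(u)\in L^2(0,T;H^1)$, and Step 1 applies to
$\Phi_K$.

{\em Step 3: The limit $K\to\infty$.} We claim that, uniformly in $K$,
\begin{equation}\label{6.dom}
  \sum_iu_i|\na[\pa_i\Phi_K(u)]|^2\le C\mathcal S^2.
\end{equation}
Outside $\{u\in\mathcal R\}$, the left-hand side equals $\mathcal S^2$ or zero. On $\{u\in\mathcal R\}$, the
function $u$ is locally a smooth function of $\bar z(u)$, which defines $\na u$ a.e. With
$y_i=\na u_i/\sqrt{u_i}$ and $j\neq i$,
$$
  \sqrt{u_i}\,\na\log\bar z_i=y_i+\kappa\sqrt{u_1u_2}\,y_j+a\sqrt{u_i}\,\na\rho.
$$
We multiply by $y_i$ and sum over $i$ to find that $|y|\le2\mathcal S$. The same identity then gives
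$\sqrt\rho\,|\na\rho|\le C\mathcal S$. Since $u_1u_2\le C$, it follows that
$\sqrt{u_i}\,|\na u_j|\le C\mathcal S$ for $j\ne i$. Now \eqref{6.dom} is a consequence of
$\na[\pa_if_\delta(u)]=\na u_i/\hat u_i+a\na\rho+\kappa\na u_j$, the bound for $f_*''$, and \eqref{6.E}.

Finally, $\Phi_K\to\bar f$ pointwise, $|\Phi_K|\le C(1+|u|^2)$, and
$\na[\pa_i\Phi_K(u)]\to\na\log\bar z_i$ a.e.\ in $\{u_i>0\}$. Dominated convergence in \eqref{6.Phi}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
By Lemma \ref{lem.chain} and \eqref{6.S}, the right-hand side of \eqref{5.en} equals
$\E\int_{t_1}^{t_2}\int\mathcal S^2dxdt$. The second identity in \eqref{6.S} then shows that, for a.e.\
$t_1<t_2$,
$$
  \E\int_{t_1}^{t_2}\int\sum_i\frac{|J_i+u_i\na\log\bar z_i|^2}{u_i}dxdt\le0.
$$
Hence, $J_i=-u_i\na\log\bar z_i(u)$ a.e.\ in $Q_T$, almost surely. Equation \eqref{1.cont} becomes
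\eqref{1.rel}, and Lemma \ref{lem.chain} becomes \eqref{1.en}.
\end{proof}

\section{Proof of Theorem \ref{thm.3}}\label{sec.p3}

The equation for $r$ is uniformly parabolic on the range of $r(0)$. It has a global smooth solution with
$r\ge\min r(0)$. We have $w_1+w_2=r$, and $w/r$ is constant along the flow of $-\na\psi$, where
$\psi=f_*'(r)$. Since $\Lambda(w)=r\Lambda(w/r)$, the last statement of the theorem follows.

It remains to show that every solution $u$ from Theorem \ref{thm.2} equals $w$. Let
$y_i=\log(\bar z_i(u)/\bar z_i(w))$, with $\na y_i=\na\log\bar z_i(u)-\na\psi$, and set
\begin{gather*}
  E=\bar f(u)-f_*(r)-\psi(\rho-r)\ge0,\quad D(t)=\int\sum_iu_i|\na y_i|^2dx,\\
  \mathcal E(t)=\sup_{t'\le t}\int E(t')dx+\int_0^tD\,dt'.
\end{gather*}
We use \eqref{1.en}, $\pa_t\rho=\Delta\bar P(u)$, $\sum_iu_i\na\log\bar z_i=\na\bar P$, and
$\pa_t\psi=P_*'(r)\Delta\psi+|\na\psi|^2$ to compute
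\begin{equation}\label{7.rel}
  \int E(t)dx+\int_0^tD\,dt'=\int_0^t\int\Pi\,\Delta\psi\,dxdt',\quad
  \Pi=\bar P(u)-P_*(r)-P_*'(r)(\rho-r).
\end{equation}
The remainder $\Pi$ is not bounded by $E$, because $E$ vanishes on the whole segment
$\Sigma=\{u\in\overline\M:\rho=r\}=\{y=0\}$ and $\bar P$ has a kink at its end points.

{\em Step 1: Pointwise estimates.} Let $m=(u_1-u_2)-(w_1-w_2)$ and $\zeta=(y_1-y_2)\chi(|y|/\delta-1)$. We
claim that, for small $\delta>0$,
\begin{equation}\label{7.pt}
  |\Pi|\le C(E+|\zeta|),\quad|\zeta|\le C\zeta m,\quad\|\na\zeta\|_{L^2}^2\le CD.
\end{equation}
If $|y|\ge\delta$, then $1+|u|^2\le CE$, and the first bound holds. If $|y|\le2\delta$, then $u$ is close to
$\Sigma$, and $(\rho-r)^2\le CE$. Both $\bar P(u)-P_*(\rho)$ and $y_1-y_2$ vanish on $\overline\M$. Outside
$\overline\M$, the state $u$ is close to an end point of $\Sigma$, where $D^2f$ is positive definite. Hence,
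$$
  |\bar P(u)-P_*(\rho)|\le C(\theta(\rho)-\min(u_1,u_2))\le C|y_1-y_2|,
$$
which completes the first bound. In the latter case, $y_1-y_2$ has the sign of $u_1-u_2$. Since $w$ stays
in a compact subset of $\M$, the function $m$ has the same sign and $|m|\ge c$. This gives the second bound.
The third one holds because $u_i\ge c$ for $|y|\le2\delta$.

{\em Step 2: The composition.} The function $m$ solves
$$
  \pa_tm-\diver(m\na\psi)=\diver F,\quad m(0)=0,\quad F=u_1\na y_1-u_2\na y_2,
$$
and $\int|F|^2/\rho\,dx\le D$. Let $\gamma_{t'}(x)$ be the position at time $t'$ of the trajectory of
$-\na\psi$ that passes through $x$ at time $t$. Testing with functions that are constant along these
trajectories, we obtain $m(t)=\diver Y$ with $|Y(x)|\le C\int_0^t|F(t',\gamma_{t'}(x))|dt'$.

Let $q=((1+\bar P(u))^{1/2}-K)_+$, where $K$ is so large that $q+1_{\{q>0\}}\le CE$. Then
$\rho\le C(1+q)$ and $\|\na q\|_{L^2}^2\le C(D+\int E\,dx)$. For $t\le1$, the average
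$Q(x)=t^{-1}\int_0^tq(t',\gamma_{t'}(x))dt'$ therefore satisfies
$$
  \int Q\,dx\le C\mathcal E(t),\quad\|\na Q\|_{L^2}^2\le\frac{C\mathcal E(t)}t,\quad
  \int\frac{|Y|^2}{1+Q}dx\le Ct\,\mathcal E(t).
$$
By \eqref{7.pt} and Lemma \ref{lem.green}, for a.e.\ $t\le1$,
$$
  \int|\zeta|dx\le C\int Q\,dx+C\int(1-Q)_+\zeta\diver Y\,dx
  \le C\mathcal E(t)+C\big(t\,\mathcal E(t)D(t)\big)^{1/2}.
$$
We insert this estimate into \eqref{7.rel} and find that $\mathcal E(t)\le Ct\,\mathcal E(t)$. Thus,
$\mathcal E=0$ on an interval $[0,t_0]$ whose length depends only on $w$. On this interval, $\rho=r$ and
$F=0$, so that $m=0$ and $u=w$. Repeating the argument, we obtain $u=w$ on $[0,T]$. The only limit point of
the laws of $\mu^N$ is therefore $\delta_w$, which proves the theorem.\qed

\begin{appendix}
\section{Some auxiliary results}

\begin{lemma}[Convex envelope]\label{lem.env}
Every $u\in\R_+^n$ has a decomposition with at most $n+2$ atoms. There exist continuous functions $\bar z$
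and $\bar P$ such that $z(v)=\bar z(u)$, $P(v)=\bar P(u)$, and $|v|\le C|u|$ on the support of every
decomposition of $u$. The function $\bar f$ is continuous, $u_i\le\bar z_i(u)\le u_ie^{C|u|}$, and
$\bar P(u)$ is comparable to $|u|+|u|^2$. Conversely, if a probability measure is concentrated on
$\{f=\bar f\}$ and on a level set of $z$, then it is a decomposition of its barycenter.
\end{lemma}

\begin{proof}
Since $f$ is continuous and superlinear, decompositions exist and $\bar f$ is lower semicontinuous.
Carath\'eodory's theorem bounds the number of atoms. A finite lower semicontinuous convex function on a
polyhedron is continuous \cite[Theorem 10.2]{Roc70}.

All measures with barycenter $u$ live on the face $\{v\in\R_+^n:v_i=0\mbox{ if }u_i=0\}$. On this face,
$\bar f$ has a supporting affine function $\ell$ at $u$. A measure with barycenter $u$ is a decomposition if
and only if it is concentrated on $\{f=\ell\}$. The points $v$ of this set minimize $f-\ell$. As
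$v_i\log v_i$ has an infinite slope at zero, they lie in the relative interior of the face. Consequently,
$1+\log z_i(v)=\pa_i\ell$ if $u_i>0$, and $P(v)=-\ell(0)$. This defines $\bar z(u)$ and $\bar P(u)$.

Since $P(v)$ is comparable to $|v|+|v|^2$, all phases have comparable size, and the bounds follow. Limits of
decompositions are decompositions, which implies the continuity of $\bar z$ and $\bar P$. Finally, if
$f(v)=\bar f(v)$, then $z(v)$ determines the face and the slope of the supporting function at $v$, and hence
this function. So all such points with the same value of $z$ share one supporting function, which proves the
converse.
\end{proof}

\begin{lemma}[Integration by parts with a cutoff]\label{lem.green}
Let $Q,w\in H^1(\T^d)$, where $Q\ge0$ and $w$ is bounded and vanishes on $\{Q>K\}$. Let $Y$ be a vector
field such that $|Y|^2/(1+Q)$ and $\diver Y$ belong to $L^1(\T^d)$. Then
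$\int w\diver Y\,dx=-\int Y\cdot\na w\,dx$.
\end{lemma}

\begin{proof}
We denote mollification by the index $\delta$ and set $w^\delta=\chi(Q_\delta-K)w$. Then $w^\delta$ is
bounded, $w^\delta\to w$ in $H^1$, and $\int w^\delta\diver Y_\delta\,dx=-\int Y_\delta\cdot\na w^\delta dx$.
By the Cauchy--Schwarz inequality, $|Y_\delta|^2\le(1+Q_\delta)(|Y|^2/(1+Q))_\delta$. Thus, $|Y_\delta|^2$ is
uniformly integrable on $\{Q_\delta\le K+1\}$, and we can pass to the limit $\delta\to0$.
\end{proof}
\end{appendix}

\end{document}
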